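\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the affine transform formula for\\ affine jump-diffusions with a general state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Spreij and Veerman on the real and complex exponential moments of an affine jump-diffusion. It rests on It\^o's formula, Jensen's inequality and the fact that a zero of a holomorphic function has integer order. No change of measure is involved. The proof uses neither the Markov property, nor uniqueness for the martingale problem, nor convexity of the state space, so the theorem holds on every closed state space with non-empty interior. We also correct a side assertion in its original statement.
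\end{abstract}

\noindent\emph{MSC:} 60J60, 91G30.\\
\emph{Keywords:} affine jump-diffusions, Riccati equations, exponential moments, analytic continuation.

\section{Introduction}

A jump-diffusion $X$ is called affine when its drift, diffusion matrix and jump measure are affine functions of the state. Such processes have been standard models in finance since \cite{dk96,dps00}, because one can compute with them through the \emph{affine transform formula}
\begin{equation}\label{eq:atf}
\E_x\exp(u^\top X_t)=\exp(\psi_0(t,u)+\psi(t,u)^\top x).
\end{equation}
Here $(\psi_0,\psi)$ solves a system of generalized Riccati equations. Either side may fail to exist: the left through lack of integrability, the right through explosion of $\psi$. The problem is to relate these two failures and to prove equality in their absence.

For the state space $\R^m_+\times\R^{p-m}$ this problem was treated in \cite{dfs03,fm09,gk10,km10}. Spreij and Veerman \cite[Theorem~3.7]{sv10} solved it, for real and complex $u$, on every closed convex state space with non-empty interior, when the large jumps have all exponential moments. Keller-Ressel and Mayerhofer \cite{krm15} later removed the moment condition for real $u$. They take the exponential-affine form of the characteristic function as a definition, whereas in \cite{sv10} it is part of the conclusion, and their complex result concerns only $\R^m_+\times\R^{p-m}$ and the cone of positive semi-definite matrices. For the complex case on a general convex state space, the only earlier proof we know is that of \cite{sv10}.

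Our aim is a short proof of \cite[Theorem~3.7]{sv10}. (The results of that paper under weaker moment conditions on the jumps are not considered here.) There are three things to show.

First, a real solution of the Riccati equations gives a local martingale, which has to be a true martingale. In \cite{sv10} this is done by solving a tilted martingale problem, through the positive maximum principle, and applying the measure change theorem of \cite{cfy05}. We instead bound a power of the local martingale by a sum of $2p$ neighboring ones. Domination of a power by a supermartingale was used for a one-dimensional example in \cite{kr15}. What makes it available in general is that the Riccati flow has an invertible derivative.

Second, a finite real exponential moment has to prevent explosion. Like \cite{fm09,sv10}, we move along the segment from $0$ to $u$. Jensen's inequality, a probabilistic form of the monotonicity used in \cite[Propositions~4.2 and~4.4]{sv10}, bounds $\psi$ on the whole time interval at once. There is then no need to propagate a blow-up forward in time.

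Third, complex solutions must not explode either. The obstacle is that the left-hand side of \eqref{eq:atf} might vanish, which \cite{sv10} excludes by a six-step argument by contradiction. We observe that the order of a zero is an integer that depends affinely on the initial state, and is therefore constant. This is akin to the classical reason why an analytic infinitely divisible characteristic function has no zeros in its strip \cite[Chapter~8]{luk70}. Analytic continuation of identities between different initial states also appears in \cite{kst11}.

The paper is organized as follows. Section~\ref{sec:prelim} lists the textbook facts that we need. In Section~\ref{sec:affine} we prove the martingale property and state the main theorem. It contains all of \cite[Theorem~3.7]{sv10} except one clause, on joint convexity in $(t,u)$, which is false (Remark~\ref{rem:convex}). Sections~\ref{sec:real} and~\ref{sec:complex} complete the proof for real and complex exponentials respectively. The appendix recalls the routine passage from martingale problems to semimartingales.

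\section{Preliminary facts on flows and Laplace transforms}\label{sec:prelim}

Let $R:\C^p\to\C^p$ be entire with $R(\R^p)\subset\R^p$. For $u\in\C^p$ let $\psi(\cdot,u)$ be the maximal solution of $\dot\psi=R(\psi)$, $\psi(0)=u$. It is defined on an open real interval $I(u)\ni0$, whose right endpoint we call $t_\infty(u)$.

\begin{prop}\label{prop:flow}
The flow $\psi$ has the following properties.
\begin{enumerate}[(i)]
\item The set $D=\{(t,u):t\in I(u)\}$ is open in $\R\times\C^p$. On $D$ the map $\psi$ is smooth, holomorphic in $u$, and real for real $u$.
\item If $t_\infty(u)<\infty$, then $|\psi(t,u)|\to\infty$ as $t\uparrow t_\infty(u)$.
\item If $t,t+s\in I(u)$, then $\psi(t+s,u)=\psi(s,\psi(t,u))$.
\item The Jacobian matrix $J(t,u)=(\partial\psi_i(t,u)/\partial u_j)_{i,j}$ is invertible on $D$.
\end{enumerate}
\end{prop}

For (i) and (ii) see \cite[Theorems~7.6 and~8.3]{amann} and \cite[(10.8.2)]{dieu}. Part (iii) follows from uniqueness of solutions. Part (iv) holds because $J$ solves the linear equation $\dot J=R'(\psi)J$, starting from the identity.

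For $O\subset\R^p$ put $S(O)=\{u\in\C^p:\Re u\in O\}$. The next fact follows from dominated convergence, see also \cite[Lemma~A.2]{fm09}.

\begin{lemma}\label{lem:laplace}
Let $O\subset\R^p$ be open and let $Y$ be a random vector with $\E\exp(v^\top Y)<\infty$ for all $v\in O$. Then $u\mapsto\E\exp(u^\top Y)$ is holomorphic on $S(O)$ and may be differentiated under the expectation.
\end{lemma}

\section{Affine jump-diffusions}\label{sec:affine}

\subsection{Definitions}

Throughout, $E\subset\R^p$ is closed with non-empty interior and $e_1,\dots,e_p$ is the standard basis of $\R^p$. We fix $x^0\in E$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:segments}
x^0+re_i\in E\qquad\text{for }0\le r\le\varepsilon,\ i=1,\dots,p.
\end{equation}
For $i=0,\dots,p$ let $a^i\in\R^p$, let $A^i$ be a real symmetric $p\times p$ matrix, and let $K^i$ be a signed measure on $\R^p\setminus\{0\}$ with
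\begin{equation}\label{eq:moments}
\int(|z|^2\wedge|z|)\,|K^i|(\dd z)<\infty,\qquad
\int_{\{|z|>1\}}e^{k^\top z}\,|K^i|(\dd z)<\infty\quad\text{for all }k\in\R^p.
\end{equation}
Put
\[
b(x)=a^0+\sum_{i=1}^px_ia^i,\qquad c(x)=A^0+\sum_{i=1}^px_iA^i,\qquad K(x,\cdot)=K^0+\sum_{i=1}^px_iK^i,
\]
and suppose that $c(x)$ is positive semi-definite and $K(x,\cdot)\ge0$ for $x\in E$. Let $X$ be the coordinate process on the space of c\`adl\`ag paths in $E$, with its right-continuous natural filtration.

\begin{definition}\label{def:affine}
We call $(X,(\PP_x)_{x\in E})$ an \emph{affine jump-diffusion} if under each $\PP_x$ the process $X$ starts at $x$ and is a special semimartingale with differential characteristics $(b(X),c(X),K(X,\dd z))$. That is,
\[
X_t=x+\int_0^tb(X_s)\,\dd s+X^c_t+z*(\mu-\nu)_t,
\]
where $X^c$ is a continuous local martingale with $\langle X^c\rangle_t=\int_0^tc(X_s)\,\dd s$, and the jump measure $\mu$ of $X$ has compensator $\nu(\dd t,\dd z)=K(X_t,\dd z)\,\dd t$.
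\end{definition}

In \cite{sv10} the $\PP_x$ are the solutions of a well-posed martingale problem. They satisfy Definition~\ref{def:affine}, see the appendix.

By \eqref{eq:moments}, the functions
\[
R_i(y)=y^\top a^i+\tfrac12y^\top A^iy+\int(e^{y^\top z}-1-y^\top z)\,K^i(\dd z),\qquad i=0,\dots,p,
\]
are entire. With $R=(R_1,\dots,R_p)$, the \emph{generalized Riccati equations} read
\begin{equation}\label{eq:riccati}
\dot\psi=R(\psi),\quad\psi(0,u)=u,\qquad\qquad\dot\psi_0=R_0(\psi),\quad\psi_0(0,u)=0.
\end{equation}
We use the notation of Section~\ref{sec:prelim} for $\psi$. Since $\psi_0$ is obtained by integration, it too is smooth on $D$ and holomorphic in $u$. For $t\ge0$ define
\begin{align*}
D_\C(t)&=\{u\in\C^p:t<t_\infty(u)\},\qquad D_\R(t)=D_\C(t)\cap\R^p,\\
M(t)&=\{u\in\R^p:\E_x\exp(u^\top X_t)<\infty\text{ for all }x\in E\}.
\end{align*}
The sets $D_\C(t)$ and $D_\R(t)$ are open and decrease with $t$. They contain $0$, because the solution of \eqref{eq:riccati} with $u=0$ is identically zero.

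\subsection{The affine transform formula}

From now on $(X,(\PP_x)_{x\in E})$ is an affine jump-diffusion. For a given $T\ge0$ and $u\in D_\R(T)$ we write
\[
N^u_t=\exp(\psi_0(T-t,u)+\psi(T-t,u)^\top X_t),\qquad0\le t\le T.
\]

\begin{prop}\label{prop:mart}
For $u\in D_\R(T)$ and $x\in E$, the process $N^u$ is a $\PP_x$-martingale. In particular, \eqref{eq:atf} holds for such $u$ and $t=T$, and $D_\R(T)\subset M(T)$.
\end{prop}

\begin{proof}
Let $v\in D_\R(T)$. It\^o's formula gives, with $\psi_0$ and $\psi$ evaluated at $(T-t,v)$,
\[
\frac{\dd N^v_t}{N^v_{t-}}=\psi^\top\dd X^c_t+\int(e^{\psi^\top z}-1)\,(\mu-\nu)(\dd t,\dd z)
+\bigl[R_0(\psi)-\dot\psi_0+(R(\psi)-\dot\psi)^\top X_t\bigr]\dd t.
\]
The jumps may be compensated because of \eqref{eq:moments} and the boundedness of $\psi(\cdot,v)$ on $[0,T]$. The bracket vanishes by \eqref{eq:riccati}. So $N^v$ is a positive local martingale, and hence a supermartingale.

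The matrices $J(s,u)$, $s\in[0,T]$, are invertible and depend continuously on $s$. Hence there is $\gamma>0$ with
\[
\max_i|y^\top J(s,u)e_i|\ge2\gamma|y|\qquad\text{for all }y\in\R^p,\ s\in[0,T].
\]
Since $J$ is uniformly continuous near $[0,T]\times\{u\}$, we can take $\delta>0$ so small that $V=\{u\pm\delta e_i:1\le i\le p\}$ lies in $D_\R(T)$ and
\[
|\psi(s,v)-\psi(s,u)-J(s,u)(v-u)|\le\gamma\delta\qquad\text{for all }v\in V,\ s\in[0,T].
\]
Finally, take $\eta>0$ with $\eta|\psi(s,u)|\le\gamma\delta$ on $[0,T]$. Then for all $y\in\R^p$ and $s\in[0,T]$,
\[
\max_{v\in V}\psi(s,v)^\top y\ \ge\ \psi(s,u)^\top y+\gamma\delta|y|\ \ge\ (1+\eta)\,\psi(s,u)^\top y.
\]
As $\psi_0$ is bounded on $[0,T]\times(V\cup\{u\})$, there is a constant $C$ such that
\[
(N^u_t)^{1+\eta}\le C\sum_{v\in V}N^v_t,\qquad0\le t\le T.
\]
By optional stopping, $\E_x(N^u_\tau)^{1+\eta}\le C\sum_{v\in V}\E_xN^v_0<\infty$ for every stopping time $\tau\le T$. The variables $N^u_\tau$ are thus uniformly integrable, so the local martingale $N^u$ is a martingale. The identity $\E_xN^u_T=\E_xN^u_0$ is \eqref{eq:atf}.
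\end{proof}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $E\subset\R^p$ be closed with non-empty interior, assume \eqref{eq:moments}, and let $(X,(\PP_x)_{x\in E})$ be an affine jump-diffusion. Then for every $t>0$:
\begin{enumerate}[(i)]
\item $D_\R(t)=M(t)$;
\item $S(D_\R(t))\subset D_\C(t)$;
\item formula \eqref{eq:atf} holds for all $u\in S(D_\R(t))$ and $x\in E$;
\item $D_\R(t)$ is convex;
\item $M(t)\subset M(s)$ for $0\le s\le t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) combines Proposition~\ref{prop:mart} with Proposition~\ref{prop:real} below. It implies (iv), since $M(t)$ is convex by convexity of the exponential function. It implies (v), since $D_\R(t)\subset D_\R(s)\subset M(s)$. Parts (ii) and (iii) are Proposition~\ref{prop:complex}.
\end{proof}

\begin{remark}\label{rem:convex}
In \cite[Theorem~3.7]{sv10}, as in \cite[Theorem~3.3]{fm09}, it is also stated that the set $D_\R=\{(t,u):t\ge0,\ u\in D_\R(t)\}$ is convex. This fails already for Feller's diffusion $\dd X=\sqrt{2X}\,\dd W$ on $E=\R_+$. There $R(y)=y^2$ and $\psi(t,u)=u/(1-tu)$, so $D_\R=\{(t,u):t\ge0,\ tu<1\}$. This set contains $(\frac14,3)$ and $(3,\frac14)$, but not their midpoint.
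\end{remark}

\section{The range of validity for real exponentials}\label{sec:real}

We need to know how the mean of $X_t$ depends on the initial state. By Proposition~\ref{prop:mart}, formula \eqref{eq:atf} holds for real $u$ near $0$. So $X_t$ is integrable, and differentiation at $u=0$ (Lemma~\ref{lem:laplace}) gives
\begin{equation}\label{eq:mean}
\E_yX_t-\E_xX_t=J(t,0)^\top(y-x),\qquad x,y\in E.
\end{equation}

\begin{prop}\label{prop:real}
For every $T>0$ we have $M(T)\subset D_\R(T)$.
\end{prop}

\begin{proof}
Let $u\in M(T)$. The set $\Lambda=\{\lambda\in[0,1]:\lambda u\in D_\R(T)\}$ is open in $[0,1]$ and contains $0$. It suffices to show that it is closed.

Let $\lambda\in\Lambda$ and $t\in[0,T]$. Since $N^{\lambda u}$ is a positive martingale, Jensen's inequality gives
\[
\E_x\log N^{\lambda u}_T\ \le\ \E_x\log N^{\lambda u}_t\ \le\ \log\E_xN^{\lambda u}_T.
\]
Here $N^{\lambda u}_T=\exp(\lambda u^\top X_T)\le1+\exp(u^\top X_T)$, and therefore
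\[
-|u^\top\E_xX_T|\ \le\ \psi_0(T-t,\lambda u)+\psi(T-t,\lambda u)^\top\E_xX_t\ \le\ \log\bigl(1+\E_x\exp(u^\top X_T)\bigr).
\]
The outer terms are finite and do not depend on $\lambda$ or $t$. Subtract the middle term at $x=x^0$ from the one at $x=x^0+\varepsilon e_i$. By \eqref{eq:mean}, the difference is the $i$th coordinate of $\varepsilon J(t,0)\psi(T-t,\lambda u)$, so this vector is bounded uniformly in $\lambda$ and $t$. As $J(t,0)^{-1}$ is bounded on $[0,T]$, there is a constant $C$ with
\[
|\psi(s,\lambda u)|\le C\qquad\text{for all }\lambda\in\Lambda,\ s\in[0,T].
\]
If $\lambda$ lies in the closure of $\Lambda$, then by continuity the same bound holds for all $s\in[0,T]$ with $s<t_\infty(\lambda u)$. Proposition~\ref{prop:flow}(ii) forces $t_\infty(\lambda u)>T$, that is, $\lambda\in\Lambda$.
\end{proof}

\section{Extension to complex exponentials}\label{sec:complex}

Fix $T>0$ and $u\in S(D_\R(T))$. We now know that $D_\R(T)=M(T)$ is open and convex. Hence
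\[
G=\{\lambda\in\C:\Re(\lambda u)\in D_\R(T)\}
\]
is an open convex set containing $[0,1]$.

Let $B\subset D_\C(T)$ be an open ball centered at $0$, and note that $B\subset S(D_\R(T))$. For $t\le T$ and $x\in E$, both sides of \eqref{eq:atf} are holomorphic on $B$, and they agree on $B\cap\R^p$ by Proposition~\ref{prop:mart}. So they agree on $B$. In particular, there is an open disc $\Delta\subset G$ centered at $0$ such that $\lambda u\in D_\C(T)$ and
\begin{equation}\label{eq:local}
\E_x\exp(\lambda u^\top X_t)=\exp(\psi_0(t,\lambda u)+\psi(t,\lambda u)^\top x)
\qquad\text{for }\lambda\in\Delta,\ t\in[0,T],\ x\in E.
\end{equation}
We first continue $\psi(t,\lambda u)$ from $\Delta$ to $G$ for each fixed $t$, and then check that the continuation still solves the Riccati equation.

\begin{lemma}\label{lem:extend}
For each $t\in[0,T]$ there is a holomorphic map $\Psi(t,\cdot):G\to\C^p$ such that $\Psi(t,\lambda)=\psi(t,\lambda u)$ for $\lambda\in\Delta$.
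\end{lemma}

\begin{proof}
For $x\in E$, the function $f_x(\lambda)=\E_x\exp(\lambda u^\top X_t)$ is holomorphic on $G$ by Lemma~\ref{lem:laplace}, since $D_\R(T)\subset M(t)$. Also $f_x(0)=1$. So $q_x=f_x'/f_x$ is meromorphic on $G$, its poles are simple, and its residues are integers, namely the orders of the zeros of $f_x$.

Fix $i\in\{1,\dots,p\}$. For $0<r\le\varepsilon$ we may, by \eqref{eq:segments}, form the meromorphic function
\[
h_i=\frac{q_{x^0+re_i}-q_{x^0}}{r}.
\]
By \eqref{eq:local}, it equals $\frac{\dd}{\dd\lambda}\psi_i(t,\lambda u)$ on $\Delta$. By the identity theorem, $h_i$ is therefore the same function on $G$ for all $r$. Its residue $\rho$ at any point satisfies $r\rho\in\Z$ for all $r\in(0,\varepsilon]$, so $\rho=0$. Since $h_i$ has at most simple poles, it has none. As $G$ is convex, $h_i$ has a primitive on $G$ that vanishes at $0$, and we take this as $\Psi_i(t,\cdot)$.
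\end{proof}

\begin{prop}\label{prop:complex}
Let $T>0$ and $u\in S(D_\R(T))$. Then $u\in D_\C(T)$, and \eqref{eq:atf} holds for $t=T$ and all $x\in E$.
\end{prop}

\begin{proof}
Fix $t\in[0,T]$. The set $\Psi(t,[0,1])$ is compact and $D$ is open, so there is $\delta>0$ with $(-\delta,\delta)\times\Psi(t,[0,1])\subset D$. For $|s|<\delta$ with $t+s\in[0,T]$ we have
\begin{equation}\label{eq:flow}
\Psi(t+s,\lambda)=\psi(s,\Psi(t,\lambda)),\qquad\lambda\in[0,1].
\end{equation}
Indeed, both sides are holomorphic in $\lambda$ on a neighborhood of $[0,1]$, and they agree near $0$ by Proposition~\ref{prop:flow}(iii).

Differentiating \eqref{eq:flow} at $s=0$ shows that, for each $\lambda\in[0,1]$, the function $\Psi(\cdot,\lambda)$ solves $\dot\Psi=R(\Psi)$ on all of $[0,T]$. Its initial value is $\Psi(0,\lambda)=\lambda u$, by the identity theorem. Hence $\lambda u\in D_\C(T)$ for all $\lambda\in[0,1]$.

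Consequently both sides of \eqref{eq:local}, with $t=T$, are holomorphic in $\lambda$ on a neighborhood of $[0,1]$. They agree near $0$, and so they agree at $\lambda=1$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
Lemma~\ref{lem:extend} is the only place where $r$ in \eqref{eq:segments} has to range over an interval, and some such condition is necessary. Take the process on $E=\{0,1\}$ that jumps from $1$ to $0$ at unit rate \cite[Example~3.6]{fl20}. It has affine characteristics, but $\E_1\exp(uX_t)=1-e^{-t}+e^{u-t}$ vanishes at $u=\ii\pi$, $t=\log2$. The order of vanishing there is $x$, a non-constant affine function that is integer-valued on $E$.
\end{remark}

\appendix
\section{From the martingale problem to the characteristics}

For $x\in E$ let
\[
\mathcal Af(x)=\nabla f(x)b(x)+\tfrac12\operatorname{tr}(\nabla^2f(x)c(x))+\int(f(x+z)-f(x)-\nabla f(x)z)\,K(x,\dd z).
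\]
Suppose that $\PP_x(X_0=x)=1$ and that $Z^f=f(X)-f(X_0)-\int_0^\cdot\mathcal Af(X_s)\,\dd s$ is a $\PP_x$-martingale for all smooth $f$ with compact support. By right-continuity it does not matter whether the natural filtration or its right-continuous version is used. We recall why $\PP_x$ is as in Definition~\ref{def:affine}.

Let $f(y)=\exp(\ii\xi^\top y)$ with $\xi\in\R^p$. Put $f_k(y)=f(y)\chi(y/k)$, where $\chi:\R^p\to[0,1]$ is smooth, has compact support and equals $1$ on the unit ball. Then $f_k\to f$ boundedly. For $y\in E$ with $|y|\le n<k$,
\[
|\mathcal Af_k(y)-\mathcal Af(y)|\le K(y,\{|z|>k-n\}),
\]
which tends to $0$ uniformly in such $y$ as $k\to\infty$. So $Z^f$, stopped at $\inf\{t:|X_t|>n\}$, is a martingale for each $n$. Thus $Z^f$ is a local martingale for every $\xi$. By \cite[Theorem~II.2.42]{js03}, this is equivalent to $X$ being a semimartingale with the characteristics read off from $\mathcal A$. Since $\int(|z|^2\wedge|z|)K(\cdot,\dd z)$ is locally bounded, $X$ is special, with the decomposition of Definition~\ref{def:affine}, see \cite[II.2.29 and II.2.38]{js03}.

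\end{document}
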